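\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\e{\varepsilon}
\def\one{\mathbf{1}}
\def\En{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Sharp transience conditions in a stratified medium]
{Sharp transience conditions for the random walk in a stratified medium with orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K37; 60J10; 60G50}
\keywords{random walk on oriented lattices, random environment, transience, recurrence criterion}

\begin{document}

\begin{abstract}
We study the random walk on $\ZZ^2$ whose horizontal lines are oriented and whose probabilities
of staying on these lines are iid. Devulder and P\`ene proved that it is transient for any fixed
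orientations under a moment condition, and suggested that this condition might be unnecessary.
We prove transience for every non-degenerate law, together with a local bound of the optimal
order $n^{-5/4}$. We also determine exactly the laws for which, almost surely, the walk is
transient for all orientations simultaneously. The threshold lies near the third moment.
This rests on a recurrence criterion valid in every environment, which for this model
removes the ellipticity assumption from a theorem of Br\'emont.
\end{abstract}
\maketitle

\section{Introduction}

Let $\e=(\e_y)_{y\in\ZZ}\in\{-1,1\}^\ZZ$ be a sequence of orientations of the horizontal lines of
$\ZZ^2$, and let $\omega=(p_y)_{y\in\ZZ}\in(0,1)^\ZZ$. This paper is about the Markov chain
$(M_n=(M_n^{(1)},M_n^{(2)}))_n$, with law $\PP^{\e,\omega}$, which starts at $(0,0)$ and jumps from $(x,y)$
$$\text{to }(x+\e_y,y)\text{ with probability }p_y,\qquad
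\text{to each of }(x,y\pm1)\text{ with probability }\frac{1-p_y}2 .$$
When $(\e,\omega)$ is random, $\PP$ and $\EE$ denote the annealed probability and expectation.
The chain is irreducible unless all the $\e_y$ are equal, in which case every point is transient.
So its type does not depend on the starting point. The mean length of a horizontal run on
line $y$ is
$$m_y:=\frac{p_y}{1-p_y}.$$
We write $T_n$ for the time of the $n$-th vertical step, with $T_0:=0$.

The model goes back to the work of Matheron and de Marsily \cite{MdM} on transport in porous media.
For constant $p_y$, Campanino and Petritis \cite{CP} showed that alternating orientations give a
recurrent walk and that iid centered orientations give a transient one. In the second case the
annealed return probability is of order $n^{-5/4}$, by a theorem of Castell, Guillotin-Plantard,
P\`ene and Schapira \cite{CGPS}. Other random orientations are treated in \cite{GLN,Pene}.

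Devulder and P\`ene \cite[Thm 1]{DP} took the $p_y$ iid and non-constant. They proved transience
for all orientations that are fixed, or independent of $\omega$, provided that
$\EE[(1-p_0)^{-\alpha}]<\infty$ for some $\alpha>1$. They left open the case of an arbitrary
non-degenerate law. Br\'emont then found a necessary and sufficient condition for recurrence in
a large class of stratified media \cite{B1,B2}, and applied it to independent and to quasi-periodic
environments \cite{B3,B4}. He assumes uniform ellipticity, which here means that the $p_y$ stay
away from $0$ and $1$. This excludes all the laws left open in \cite{DP}.

We first answer the question of Devulder and P\`ene.

\begin{thm}\label{thm1}
Let $(p_y)_y$ be iid with values in $(0,1)$, with $p_0$ non-constant. There exists $C$, depending only
on the law of $p_0$, such that for every sequence $\e$ which is deterministic or independent of $\omega$,
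\begin{equation}\label{local}
\sup_{z\in\ZZ^2}\PP(M_{T_n}=z)\le Cn^{-5/4}\qquad(n\ge1)
\end{equation}
and
\begin{equation}\label{green}
\sum_{k\ge0}\PP(M_k=(0,0))\le C.
\end{equation}
In particular, the walk is transient for almost every $(\e,\omega)$.
\end{thm}

Constant laws have to be excluded, by \cite{CP}. The order $n^{-5/4}$ is optimal for every law with
$\EE[m_0^2]<\infty$. Indeed, for $\e_y=(-1)^y$, \cite[Prop. 3]{DP} and Chebyshev's inequality show
that $M_{T_{2n}}$ lies in a fixed set of $O(n^{5/4})$ points with probability at least $1/2$.

Our second result gives the type of the walk in every environment. Define $(R_y)_{y\in\ZZ}$ by
$R_0:=0$ and $R_y-R_{y-1}=\e_ym_y$. For integers $i<j$, let
$$V(i,j):=\sum_{i<y<j}m_y+\min_{\gamma\in\RR}\sum_{i\le y<j}(R_y-\gamma)^2 .$$
This quantity is nondecreasing in the interval $[i,j]$. For $n\ge1$ we set
$$V_n:=V(-n,n),\qquad W_n:=m_0+V(-n,0)+V(0,n),$$
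$$n^*:=\min\{k\ge1:\ kW_k\ge nV_n\}.$$
Since $0<m_0\le W_n\le V_n$, we have $n\le n^*<\infty$.

\begin{thm}\label{thm2}
\begin{itemize}
\item[(a)] For every $\e\in\{-1,1\}^\ZZ$ and every $\omega\in(0,1)^\ZZ$, the walk is recurrent if and only if
\begin{equation}\label{series}
\sum_{n\ge1}\frac n{n^*}\,\frac1{\sqrt{nV_n}}=\infty .
\end{equation}
\item[(b)] If $(\e_y,p_y)_y$ is stationary and ergodic, then, almost surely, the walk is recurrent if
and only if $\sum_{n\ge1}(nV_n)^{-1/2}=\infty$.
\end{itemize}
\end{thm}

Under uniform ellipticity, (a) is another form of Br\'emont's criterion \cite[Thm 1.2]{B1}, where $nV_n$
and $nW_n$ correspond to his $\Phi^2(n)$ and $\Phi_+^2(n)$. The factor $n/n^*$ cannot be omitted in (a),
as the example $\e_y=1$, $m_y=2^{-|y|}$ shows.

The null set of environments in Theorem \ref{thm1} depends on $\e$. It is natural to ask whether one
null set works for all $\e$, in other words whether transience persists when the orientations are
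chosen with knowledge of $\omega$. The simplest attempt to make the walk recurrent is to steer $R$
towards $0$. We call \emph{greedy} the orientations defined inductively by
$$|R_y|=\big||R_{y-1}|-m_y\big|\quad(y\ge1),\qquad |R_{y-1}|=\big||R_y|-m_y\big|\quad(y\le0),$$
with $\e_y=1$ when both signs are possible. Our third result says that this attempt succeeds whenever any
choice does, and tells when that is.

\begin{thm}\label{thm3}
Let $(p_y)_y$ be iid with an arbitrary law on $(0,1)$, and let
$$\mathcal I:=\int_1^\infty\left(\frac{\EE[m_0\wedge x]}{\EE[(m_0\wedge x)^3]}\right)^{1/2}\frac{dx}x .$$
\begin{itemize}
\item[(a)] If $\mathcal I<\infty$, then for almost every $\omega$ the walk is transient for all
$\e\in\{-1,1\}^\ZZ$ simultaneously.
\item[(b)] If $\mathcal I=\infty$, then for almost every $\omega$ the walk with the greedy orientations is recurrent.
\end{itemize}
\end{thm}

Case (b) holds whenever $\EE[(1-p_0)^{-3}]<\infty$, so the independence of $\e$ and $\omega$ is
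needed in Theorem \ref{thm1}. If $\PP(m_0>x)$ is of order $x^{-\alpha}$, case (a) holds if and only if
$\alpha<3$. If it is of order $x^{-3}(\log x)^{\kappa}$, case (a) holds if and only if $\kappa>1$.

The proof of Theorem \ref{thm1} conditions on the vertical motion and uses Fourier inversion, as in
\cite{CP,CGPS,DP}. In \cite{DP} the horizontal position is split into its conditional mean and a
fluctuation, and moments are used to control the latter. We estimate the whole characteristic function
instead, following Esseen's proof of the Kolmogorov--Rogozin inequality \cite{Esseen}.

For Theorem \ref{thm2}, the reduction to Spitzer's criterion and the form of the key estimate
(Lemma \ref{key}) are taken from Br\'emont \cite{B1,B2}. Estimates of the same kind are known for Weyl
coefficients of canonical systems \cite{LPW,Reif}. We replace Br\'emont's analysis of continued
fractions by a short energy argument, which gives absolute constants. Theorem \ref{thm3} then follows by
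estimating the minimum of $V_n$ over all orientations.

We keep the following notation from \cite{DP}. Write $M_{T_n}=(X_n,S_n)$. Then $S=(S_n)_n$ is a simple random
walk independent of $(\e,\omega)$, so $\sup_y\PP(S_n=y)\le Cn^{-1/2}$. Moreover
$$X_n=\sum_{k=0}^{n-1}\e_{S_k}\xi_k,\qquad \xi_k:=T_{k+1}-T_k-1,$$
where, given $(\e,\omega,S)$, the $\xi_k$ are independent geometric variables on $\{0,1,\dots\}$ with means
$m_{S_k}$. We put $N_n(y):=\#\{0\le k<n:\ S_k=y\}$. The letters $c,C$ denote positive constants which depend
at most on the law of $p_0$ and may change at each occurrence.

\section{Estimate of the characteristic function}

In this section and the next, $(p_y)_y$ is as in Theorem \ref{thm1}. Let $q(x):=\PP(m_0\ge x)$, and fix
$0<a<b$ such that $\PP(m_0\le a)>0$ and $q(b)>0$. The geometric law with mean $m$ has characteristic function
$$\varphi_m(t):=\frac1{1+m(1-e^{it})}.$$
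Since $|\varphi_m(t)|^{-2}=1+2m(1+m)(1-\cos t)$, we have
\begin{equation}\label{modulus}
1+m^2t^2/3\le|\varphi_m(t)|^{-2}\le1+(1+m)^2t^2,\qquad 0\le t\le\pi.
\end{equation}
Set $\psi_N(t):=\EE[\varphi_{m_0}(t)^N]$. The dependence on $x$ in the next bound will allow us to treat
large values of $m_0$ without moments.

\begin{prop}\label{fourier}
Let $x\ge b$ with $q(x)>0$, let $N_1,\dots,N_j\ge j\ge1$ be integers, and let $w:[0,\pi]\to[0,1]$ be measurable. Then
$$\int_0^\pi w(t)\prod_{l=1}^j|\psi_{N_l}(t)|\,dt\le\frac C{x\,q(x)\,j^{3/2}}+e^{-cq(x)j}\int_0^\pi w(t)\,dt .$$
In particular, taking $x=b$, the left hand side is at most $Cj^{-3/2}$.
\end{prop}

\begin{proof}
Put $F_{N,m,m'}:=1-\re\big[(\varphi_m\overline{\varphi_{m'}})^N\big]\ge0$.

\noindent{\it First step:} we show that for $0<m'\le a$, $m\ge b$, $N\ge1$ and $\lambda>0$, the function
$F=F_{N,m,m'}$ satisfies
\begin{equation}\label{onepair}
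\int_0^\pi we^{-\lambda F}\,dt\le\frac Cm\left(\frac1{N\sqrt\lambda}+\frac1{\lambda\sqrt N}\right)
+e^{-c\lambda}\int_0^\pi w\,dt .
\end{equation}
Let $\kappa:=1-a/b$, $t_*:=\kappa/(4(1+m)\sqrt N)$ and $\varrho:=|\varphi_m\varphi_{m'}|^N$.
By \eqref{modulus}, $\varrho(t)^2\le(1+Nm^2t^2/3)^{-1}$, so
$$F(t)\ge1-\varrho(t)\ge c\min(1,Nm^2t^2).$$
As $m\ge b$, this gives $F\ge c$ on $[t_*,\pi]$, which accounts for the last term of \eqref{onepair}.

Now let $0\le t\le t_*$. Then $Nm^2t^2\le1$ and, by \eqref{modulus}, $\varrho(t)\ge e^{-1}$. Let $\theta_m$ be the
continuous argument of $\varphi_m$ vanishing at $0$. We have
$$\theta_m'(t)=m\re\big(e^{it}\varphi_m(t)\big),\qquad e^{it}\varphi_m(t)-1=(1+m)(e^{it}-1)\varphi_m(t).$$
Hence $|\theta'_m-m|$ and $|\theta'_{m'}-m'|$ are at most $m(1+m)t_*\le\kappa m/4$. Since $m-m'\ge\kappa m$,
the function $\theta:=\theta_m-\theta_{m'}$ satisfies $\kappa m/2\le\theta'\le2m$ on $[0,t_*]$.
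With $s=N\theta(t)\le2Nmt$, we get
$$F=1-\varrho+\varrho\,(1-\cos s)\ge c\,(s^2/N+1-\cos s).$$
We change variables and cut the integral at the odd multiples of $\pi$:
\begin{align*}
\int_0^{t_*}e^{-\lambda F}dt&\le\frac C{Nm}\int_0^\infty e^{-c\lambda(s^2/N+1-\cos s)}ds\\
&\le\frac C{Nm\sqrt\lambda}\sum_{k\ge0}e^{-c\lambda k^2/N}
\le\frac C{Nm\sqrt\lambda}\Big(1+\sqrt{N/\lambda}\Big).
\end{align*}
This proves \eqref{onepair}.

\noindent{\it Second step:} let $G:=\{m_0\ge x,\ m_1\le a\}$ and $\lambda:=j\PP(G)/2$, a constant multiple of $jq(x)$.
We have
$$1-|\psi_N|^2=\EE[F_{N,m_0,m_1}]\ge\PP(G)\,\EE[F_{N,m_0,m_1}\mid G].$$
The inequality $|\psi|\le\exp(-\frac12(1-|\psi|^2))$ and Jensen's inequality give
$$\prod_{l=1}^j|\psi_{N_l}|\le\exp\Big(-\frac\lambda j\sum_{l=1}^j\EE[F_{N_l,m_0,m_1}\mid G]\Big)
\le\frac1j\sum_{l=1}^j\EE\big[e^{-\lambda F_{N_l,m_0,m_1}}\mid G\big].$$
We conclude by \eqref{onepair}, using $N_l\ge j$ and $q(x)^{-1/2}\le q(x)^{-1}$.
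\end{proof}

\section{Proof of Theorem \ref{thm1} (transience)}

The constants will not depend on $\e$, so we may assume that $\e$ is deterministic. For $n\ge2$, let
$$\boxed{J_n:=\max\big\{j\ge1:\ \#\{y\ne0:\ N_n(y)\ge j\}\ge j\big\}.}$$
The following estimates use only standard facts on the simple random walk.

\begin{lem}\label{loctime}
For $n\ge2$, we have $\EE[J_n^{-2}]\le C/n$ and $\EE[1/N_n(0)]\le Cn^{-1/2}\log n$.
\end{lem}

\begin{proof}
Let $D$ be the number of $y$ with $N_n(y)>0$, and $\Gamma$ the number of $y$ with $N_n(y)\ge n/(2D)$.
Then $2J_n\ge J_n+1\ge\min(\Gamma,n/(2D))$. Doob's inequality gives $\EE[D^2]\le Cn$. The sites counted by
$\Gamma$ receive at least $n/2$ visits in total, so $\Gamma^{-2}\le8n^{-3}\sum_yN_n(y)^3$ by H\"older's inequality.
The first bound follows, because
$$\EE\sum_yN_n(y)^3\le6\sum_{0\le i\le j\le k<n}\PP(S_i=S_j=S_k)\le Cn^2 .$$
Let $\tau_1,\tau_2,\dots$ be the lengths of the excursions of $S$ from $0$. Since $\PP(\tau_1\ge l)\le Cl^{-1/2}$,
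$$\PP(N_n(0)\le k)=\PP(\tau_1+\dots+\tau_k\ge n)\le k\,\EE[\tau_1\wedge n]/n\le Ckn^{-1/2}.$$
We insert this, for $k\le n$, in $\EE[1/N_n(0)]=\sum_{k\ge1}\PP(N_n(0)\le k)/(k(k+1))$.
\end{proof}

\begin{proof}[Proof of \eqref{local}]
We may assume that $n\ge4$. Let $\ell:=\lfloor n/2\rfloor$. Since the $m_y$ are independent,
$$\EE[e^{itX_n}\mid S]=\prod_y\psi_{N_n(y)}(\e_yt).$$
Each $|\psi_N|$ is even, so the modulus of this product does not depend on $\e$. Fourier inversion and
Proposition \ref{fourier} give $\PP(X_n=x\mid S)\le CJ_\ell^{-3/2}$ for every $x$. By the Markov property of $S$ at
time $\ell$ and Lemma \ref{loctime},
\[\PP(X_n=x,\ S_n=y)\le Cn^{-1/2}\,\EE[J_\ell^{-3/2}]\le Cn^{-5/4}.\qedhere\]
\end{proof}

\begin{proof}[Proof of \eqref{green}]
Each visit to $(0,0)$ is followed by a vertical step with probability $1-p_0=1/(1+m_0)$, and the $(n+1)$-th
vertical step is made from $(X_{n+1},S_n)$. Therefore
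\begin{equation}\label{departures}
\sum_{k\ge0}\PP(M_k=(0,0))=\sum_{n\ge0}\EE\big[\one_{\{S_n=0\}}\Pi_n\big],
\end{equation}
where $\Pi_n:=(1+m_0)\PP(X_{n+1}=0\mid S,m_0)$. We work on $\{S_n=0\}$. There $\Pi_n\le1$, since $\xi_n$ takes
each value with conditional probability at most $1-p_0$. So it is enough to consider $n\ge4$.

Let $\ell:=\lfloor n/2\rfloor$, $J:=J_\ell$ and $N:=N_{n+1}(0)\ge\max(2,N_\ell(0))$. With $w:=|\varphi_{m_0}|^N$,
Fourier inversion gives
$$\Pi_n\le(1+m_0)\int_0^\pi w\prod_{y\ne0}|\psi_{N_{n+1}(y)}|\,dt .$$
Since $N\ge2$, \eqref{modulus} yields $w(t)\le(1+Nm_0^2t^2/6)^{-1}$, and so
$\int_0^\pi w\le C/(m_0\sqrt N)$. We claim that, with $Q:=q(m_0)$,
\begin{equation}\label{Pi}
\Pi_n\le C\left(\frac{\min(J,1/Q)}{J^{3/2}}+\frac{e^{-cQJ}}{\sqrt N}\right).
\end{equation}
If $m_0<b$, this follows from Proposition \ref{fourier} with $x=b$. If $m_0\ge b$ and $Q\ge1/J$, it follows from
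Proposition \ref{fourier} with $x=m_0$. If $m_0\ge b$ and $Q<1/J$, it follows from
$\Pi_n\le(1+m_0)\int_0^\pi w\le C/\sqrt N$.

Whatever the law of $m_0$, we have $\PP(Q\le s)\le s$ for $s\in[0,1]$. Moreover $Q$ is independent of $S$, and the
right hand side of \eqref{Pi} is nonincreasing in $Q$. We may thus replace $Q$ by a uniform variable, which gives
$$\EE[\Pi_n\mid S]\le C\big(J_\ell^{-3/2}\log n+J_\ell^{-1}N_\ell(0)^{-1/2}\big)\quad\text{on }\{S_n=0\}.$$
By the Markov property at time $\ell$, the Cauchy--Schwarz inequality and Lemma \ref{loctime}, the $n$-th term of
\eqref{departures} is at most $Cn^{-5/4}\log n$. This proves \eqref{green}, and hence Theorem \ref{thm1}.
\end{proof}

\section{Proof of Theorem \ref{thm2} (recurrence criterion)}

Fix $\e$ and $\omega$. The successive positions of $(M_n)_n$ on the line $\ZZ\times\{0\}$ form a random walk on $\ZZ$
with iid increments, which has the same type as $(M_n)_n$. Let $\chi$ be the characteristic function of an increment, and let
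$$h(t):=2(1+m_0)(1-\chi(t)).$$
We use Spitzer's criterion \cite[\S8]{Spitzer}: a random walk on $\ZZ$ whose increments generate the group $\ZZ$ is
recurrent if and only if $\int_{-\pi}^\pi\re\frac1{1-\chi(t)}\,dt=\infty$. It applies here, because an increment equals
$\e_0$ with probability at least $p_0$. For the same reason $\re h(t)\ge2m_0(1-\cos t)$, so only small $t$ matter.

For $t>0$, let
$$L(t):=\min\{n\ge1:\ t^2nV_n\ge1\},\qquad K(t):=\min\{n\ge1:\ t^2nW_n\ge1\}.$$
The next lemma is proved in Section \ref{sec:key}.

\begin{lem}\label{key}
For $0<t<t_0:=\min(1,V_1^{-1/2})$, we have
$$\frac1{100}\le L(t)\,|h(t)|\le100\qquad\text{and}\qquad\frac1{100}\le K(t)\re h(t)\le100 .$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm2} (a)]
The function $\re(1/h)=\re h/|h|^2$ is even. By Lemma \ref{key}, the walk is recurrent if and only if
$\int_0^{t_0}L^2/K\,dt=\infty$. For $n\ge1$ let $t_n:=(nV_n)^{-1/2}$, which tends to $0$. We have $n<L(t)$ if and only if $t<t_n$, so
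$$\int_0^{t_0}\frac{L(t)^2}{K(t)}\,dt=\sum_{n\ge0}(2n+1)\int_0^{t_n\wedge t_0}\frac{dt}{K(t)} .$$
The function $K$ is nonincreasing, $K(t_n)=n^*$, and $K(t_n/2)\le4n^*$ because $(W_k)_k$ is nondecreasing. Hence
$$\frac{t_n}{8n^*}\le\int_0^{t_n}\frac{dt}{K(t)}\le\frac{t_n}{n^*}\qquad(n\ge1),$$
and the integral diverges if and only if \eqref{series} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2} (b)]
Let $s_n$ be the general term of \eqref{series}, and let $\vartheta$ be the shift on environments, so that
$V(i,j)\circ\vartheta^x=V(x+i,x+j)$. By (a), the event $\{\sum s_n<\infty\}$ is the event of transience, so it is
invariant and has probability $0$ or $1$. Since $s_n\le(nV_n)^{-1/2}$, we only have to show that
$\sum(nV_n)^{-1/2}<\infty$ a.s.\ when this probability is $1$. Choose $A$ such that $G:=\{\sum s_n\le A\}$ has
probability greater than $3/4$.

Given $n$, call $x\in\ZZ$ good if $V_n\circ\vartheta^x\le W_{2n}\circ\vartheta^x$. We have
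$$W_{2n}\circ\vartheta^x\ge V_n\circ\vartheta^{x-n}+V_n\circ\vartheta^{x+n},$$
so for every $x$ at least one of $x$ and $x+n$ is good. Thus $[-n,n)$ contains at least $n$ good integers. For each of
them, $n^*\circ\vartheta^x\le2n$ and $V_n\circ\vartheta^x\le V_{2n}$, so
$s_n\circ\vartheta^x\ge\frac12(nV_{2n})^{-1/2}$.

By the ergodic theorem, a.s.\ for large $n$, at most $n/2$ integers $x\in[-n,n)$ have $\one_G\circ\vartheta^x=0$. For such $n$,
$$(nV_{2n})^{-1/2}\le\frac4n\sum_{-n\le x<n}(\one_Gs_n)\circ\vartheta^x .$$
The sum over $n$ of the right hand side has expectation $8\,\EE[\one_G\sum s_n]\le8A$. Hence
$\sum(nV_{2n})^{-1/2}<\infty$ a.s., and we conclude since $(V_n)_n$ is nondecreasing.
\end{proof}

\section{Proof of Theorem \ref{thm3} (orientations depending on the environment)}

For $x>0$, let $\mu_1(x):=\EE[m_0\wedge x]$, $\mu_3(x):=\EE[(m_0\wedge x)^3]$ and
$$\boxed{\rho(x):=\mu_3(x)/\mu_1(x).}$$
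Since $\rho(x)$ is the average of $3s^2$ over $[0,x]$ for the measure $\PP(m_0>s)\,ds$, the function $\rho$ is
nondecreasing. Hence
\begin{equation}\label{dyadic}
\mathcal I<\infty\iff\sum_{k\ge0}f_k<\infty,\qquad\text{where }f_k:=\rho(2^k)^{-1/2}.
\end{equation}
The next two lemmas bound the smallest possible value of $V_n/n$ from below and from above in terms of $\rho$. The reason
for the third power is that $R$ needs about $x/\mu_1(x)$ lines to make up for a jump of size $x$, whatever the
orientations, and each of these lines contributes about $x^2$.

\begin{lem}\label{lower}
Almost surely, for all large $k$,
$$\min_{\e}V(0,2^k)\ge c\,2^k\rho\big(2^{\lfloor k/8\rfloor}\big).$$
\end{lem}

\begin{proof}
Let $n:=2^k$, $H:=2^{\lfloor k/8\rfloor}$ and $\mathcal D:=\{H2^{-j}:j\ge0\}$. For $x\in\mathcal D$ let
$r(x):=\lfloor x/(16\mu_1(x))\rfloor$. As $x/\mu_1(x)$ is nondecreasing, $r(x)\le r(H)\le CH$. We take $k$ so large
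that $r(H)<n/4$. We say that $y\in\ZZ$ is \emph{$x$-isolated} if
$$m_y\ge x\qquad\text{and}\qquad\sum_{0<|z-y|\le r(x)}m_z\le x/4 .$$
The second condition is unchanged if each $m_z$ is replaced by $m_z\wedge x$. By Markov's inequality, it fails with
probability at most $8r(x)\mu_1(x)/x\le1/2$. Therefore the variables
$$Y_y:=\sum_{x\in\mathcal D}x^3\,\one_{\{y\text{ is $x$-isolated}\}}$$
satisfy
$$\EE[Y_y]\ge\frac12\sum_{x\in\mathcal D}x^3\,\PP(m_0\ge x)\ge\frac{\mu_3(H)}{16}\ge c .$$
They are at most $2H^3$, and $Y_y$ and $Y_{y'}$ are independent if $|y-y'|>2r(H)$. So, with
$\Lambda:=\ZZ\cap(n/4,3n/4]$, the sum $\sum_{y\in\Lambda}Y_y$ has variance at most $CnH^7\le Cn^{15/8}$. By Chebyshev's
inequality and the Borel--Cantelli lemma, a.s.\ for large $k$,
\begin{equation}\label{sumY}
\sum_{y\in\Lambda}Y_y\ge n\mu_3(H)/64 .
\end{equation}

This event does not involve $\e$. Now let $\e$ and $\gamma\in\RR$ be arbitrary, let $x\in\mathcal D$ and write $r=r(x)$.
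If $y\in\Lambda$ is $x$-isolated, one of $|R_y-\gamma|$ and $|R_{y-1}-\gamma|$ is at least $x/2$. Hence
$|R_z-\gamma|\ge x/4$ for all $z\in[y,y+r]$ or for all $z\in[y-1-r,y-1]$. Both intervals lie in $[0,n)$. Distinct
$x$-isolated sites are more than $r$ apart, so each $z$ belongs to at most two such intervals. Since
$r+1\ge x/(16\mu_1(H))$, we obtain
$$\#\{0\le z<n:\ |R_z-\gamma|\ge x/4\}\ge\frac x{32\mu_1(H)}\,\#\{y\in\Lambda:\ y\text{ is $x$-isolated}\}.$$
We multiply by $x^2$ and sum over $x\in\mathcal D$. As $\sum_{x\in\mathcal D,\,x\le4|s|}x^2\le22s^2$, this gives
$$22\sum_{0\le z<n}(R_z-\gamma)^2\ge\frac1{32\mu_1(H)}\sum_{y\in\Lambda}Y_y ,$$
and the lemma follows from \eqref{sumY}.
\end{proof}

\begin{lem}\label{upper}
For the greedy orientations, every $n\ge1$ and every $A>0$,
$$\PP\big(V_n>An\rho(n)\big)\le\frac CA+\frac{2\rho(n)}n .$$
\end{lem}

\begin{proof}
Let $\bar m_y:=m_y\wedge n$. Define $Z_0:=0$ and $Z_j:=|Z_{j-1}-\bar m_j|$, which is the classical reflected random walk
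(see \cite[Ch. VI]{Feller}). For $z,m\ge0$ we have
$$|z-m|^3\le z^3-z^2m+m^3 .$$
Indeed, the left hand side is at most $z^2(z-m)$ if $m\le z$, and at most $m^2(m-z)\le m^3-z^2m$ otherwise. Hence
$$\EE[Z_j^3]\le\EE[Z_{j-1}^3]-\mu_1(n)\EE[Z_{j-1}^2]+\mu_3(n),$$
and summing over $1\le j\le n+1$ gives $\sum_{j=0}^n\EE[Z_j^2]\le(n+1)\rho(n)$. The same bound holds for the sequence
$(Z'_j)_j$ built from $\bar m_0,\bar m_{-1},\dots$.

If $m_y\le n$ for all $|y|<n$, then $|R_j|=Z_j$ for $0\le j<n$ and $|R_{-j}|=Z'_j$ for $0\le j\le n$, so
$$V_n\le\sum_{|y|<n}\bar m_y+\sum_{j=0}^n\big(Z_j^2+(Z_j')^2\big).$$
The right hand side has mean at most $Cn\rho(n)$, because $\rho(n)\ge\mu_1(n)^2\ge\mu_1(1)\mu_1(n)$ by Jensen's inequality.
We conclude by Markov's inequality and the bound $\PP(m_0>n)\le\mu_3(n)/n^3\le\rho(n)/n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(a) Let $\omega$ satisfy the conclusion of Lemma \ref{lower}. For every $\e$ and all large $k$,
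$$\sum_{2^k\le n<2^{k+1}}(nV_n)^{-1/2}\le Cf_{\lfloor k/8\rfloor}.$$
This is summable by \eqref{dyadic}. As $n^*\ge n$, Theorem \ref{thm2} (a) gives transience.

(b) We select scales at which the two lemmas match. Let
$$\mathcal K:=\big\{k\ge1:\ f_k\ge f_{\lfloor k/8\rfloor}/16\ \text{ and }\ f_k\ge2^{-k/4}\big\}.$$
For every $l$ we have $\sum_{k\le l,\,k\notin\mathcal K}f_k\le\frac12\sum_{k\le l}f_k+C$. So
$\sum_{k\in\mathcal K}f_k=\infty$ by \eqref{dyadic}. Take the greedy orientations, fix $A>0$ and set
$$\boxed{E_k:=\{V_{2^k}\le A2^k\rho(2^k)\},}\qquad\Xi:=\sum_{k\in\mathcal K}f_k\one_{E_k}.$$
For $k\in\mathcal K$, Lemma \ref{upper} gives $\PP(E_k^c)\le C/A+2^{1-k/2}$. For every $s>0$,
$$s\ge\EE[\Xi\one_{\{\Xi\le s\}}]\ge\sum_{k\in\mathcal K}f_k\big(\PP(\Xi\le s)-\PP(E_k^c)\big)_+ ,$$
which forces $\PP(\Xi\le s)\le C/A$. Thus $\PP(\Xi<\infty)\le C/A$.

Suppose that $\Xi=\infty$ and that the conclusion of Lemma \ref{lower} holds. For large $k\in\mathcal K$,
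$$W_{2^k}\ge V(0,2^k)\ge c2^k\rho(2^k)/256 .$$
So on $E_k$ we have $V_{2^k}\le BW_{2^k}$, with an integer $B\ge1$ independent of $k$. For
$2^{k-1}<n\le2^k$ it follows that $n^*\le B2^k\le2Bn$, and these $n$ contribute at least $f_k/(4B\sqrt A)$ to
\eqref{series}. Hence \eqref{series} holds and the walk is recurrent. The set of $\omega$ for which the walk is transient therefore has
probability at most $C/A$, and $A$ is arbitrary.
\end{proof}

\section{Proof of Lemma \ref{key}}\label{sec:key}

Fix $t\in(0,t_0)$. We write $h$, $K$, $L$ for their values at $t$, and $\En:=\re h$. Note that $K\ge L\ge2$.

Start the walk from $(0,y)$, and let $u_y$ be the characteristic function at $t$ of its first coordinate when it first
reaches line $0$. Thus $u_0=1$. By the strong Markov property and horizontal invariance, $|u_{y+1}|\le|u_y|$ and
$|u_{-y-1}|\le|u_{-y}|$ for $y\ge0$. By conditioning on the first step, the quantity
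$$p_ye^{i\e_yt}u_y+\frac{1-p_y}2(u_{y+1}+u_{y-1})$$
equals $u_y$ if $y\ne0$, and $\chi(t)$ if $y=0$. Write $\nabla v_y:=v_{y+1}-v_y$ for any sequence $v$, and $d:=\nabla u$.
Multiplying by $2(1+m_y)$, we find
\begin{equation}\label{eq}
d_{y-1}-d_y+g_yu_y=h\one_{\{y=0\}},\qquad y\in\ZZ,
\end{equation}
where
$$g_y:=2m_y(1-e^{i\e_yt})=\alpha m_y-i\beta(R_y-R_{y-1}),$$
with $\alpha:=2(1-\cos t)\in[t^2/2,t^2]$ and $\beta:=2\sin t\in[t,2t]$.

\medskip
\noindent{\it First step: an energy inequality.} We multiply \eqref{eq} by $\bar u_y$ and sum over $|y|\le n$:
$$h=\sum_{-n\le y<n}|d_y|^2+\sum_{|y|\le n}g_y|u_y|^2+(u_n-u_{n+1})\bar u_n+(u_{-n}-u_{-n-1})\bar u_{-n}.$$
The last two terms have nonnegative real parts, by the monotonicity of $|u|$. Letting $n\to\infty$, we get
\begin{equation}\label{energy}
\sum_y|d_y|^2+\alpha\sum_ym_y|u_y|^2\le\En .
\end{equation}

\noindent{\it Second step: upper bounds.} Let $n\ge1$ and $\gamma_+,\gamma_-\in\RR$. Put $\gamma_y:=\gamma_+$ for $y\ge0$,
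$\gamma_y:=\gamma_-$ for $y<0$, and
$$U:=\sum_{|y|<n}m_y+\sum_{-n\le y<n}(R_y-\gamma_y)^2,\qquad s:=\frac1n+t^2U .$$
Let $v_y:=(1-|y|/n)_+$. We multiply \eqref{eq} by $v_y$ and sum by parts. Since $\nabla(uv)$ has sum $-1$ over
$[0,n)$ and sum $1$ over $[-n,0)$, we obtain
$$h+i\beta(\gamma_+-\gamma_-)=\sum_yd_y\nabla v_y+\alpha\sum_ym_yu_yv_y
+i\beta\sum_{-n\le y<n}(R_y-\gamma_y)\nabla(uv)_y .$$
We have $|u|\le1$, $|\nabla(uv)|\le|d|+|\nabla v|$ and $\sum_y|\nabla v_y|^2=2/n$. By \eqref{energy} and the Cauchy--Schwarz
inequality,
\begin{align*}
\En\le|h+i\beta(\gamma_+-\gamma_-)|&\le\sqrt{2\En/n}+t^2U+2t\sqrt U\big(\sqrt\En+\sqrt{2/n}\big)\\
&\le4\sqrt{\En s}+4s .
\end{align*}
It follows that $\En\le25s$, and then that $|h+i\beta(\gamma_+-\gamma_-)|\le24s$. The minimum of $U$ over all
$(\gamma_+,\gamma_-)$ is $W_n$, and its minimum under the constraint $\gamma_+=\gamma_-$ is $V_n$. Therefore
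$$\En\le24\Big(\frac1n+t^2W_n\Big)\qquad\text{and}\qquad|h|\le24\Big(\frac1n+t^2V_n\Big).$$
Taking $n=K-1\ge K/2$ in the first bound and $n=L-1\ge L/2$ in the second, we get $\En\le96/K$ and $|h|\le96/L$.

\medskip
\noindent{\it Third step: lower bounds.} Let $n\ge1$ be such that $\En\le1/(4n)$. By \eqref{energy},
$|u_y-1|\le\sqrt{n\En}\le1/2$ for $|y|\le n$. Using \eqref{energy} again, we deduce that
\begin{equation}\label{mass}
t^2\sum_{|y|<n}m_y\le8\En .
\end{equation}
Let $\zeta_y:=d_y/u_y$. Dividing \eqref{eq} by $u_y$ gives the Riccati equation
$$g_y=\zeta_y-\zeta_{y-1}+\frac{d_{y-1}^2}{u_{y-1}u_y}+h\one_{\{y=0\}},\qquad|y|<n .$$
We sum its imaginary part over $-n<y\le k$. With $\gamma:=\beta R_{-n}+\im\zeta_{-n}$, and by \eqref{energy},
$$\big|\beta R_k-\gamma+\one_{\{k\ge0\}}\im h\big|\le2|d_k|+4\En,\qquad-n\le k<n .$$
Consequently,
$$\sum_{-n\le k<n}\big(\beta R_k-\gamma+\one_{\{k\ge0\}}\im h\big)^2\le8\En+64n\En^2\le24\En .$$
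Together with \eqref{mass} and $\beta\ge t$, this yields
\begin{equation}\label{low}
t^2W_n\le32\En\qquad\text{and}\qquad t^2V_n\le56\En+2n|h|^2 .
\end{equation}

If $\En\le1/(4K)$, then \eqref{low} with $n=K$ gives $1/K\le t^2W_K\le32\En$. So $\En\ge1/(32K)$ in all cases.
If $|h|\le1/(4L)$, then \eqref{low} with $n=L$ gives $1/L\le t^2V_L\le57|h|$. So $|h|\ge1/(57L)$ in all cases.
The proof of Lemma \ref{key} is complete. \hfill$\Box$

\end{document}
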